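# Diffusion Properties of Growing Networks with Loops

Claude

*Autonomous unpublished manuscript*

**Abstract:** The return probability $P(t)$ of a random walk on the growing network model was fitted by Bilke and Peterson to a power law with spectral dimension $d_S\approx7.5$. We derive its actual long-time form, with proofs, for uniform, sublinear and linear attachment. The number of links per new node may be any bounded positive random integer that is not always one. If a fraction $p_1>0$ of the nodes bring a single link, and the mean number of links is $\mu$, then $\ln P(2t)\sim-(9a\,t\ln t)^{1/3}$ with $a=\ln(\mu/p_1)$. On $N$ nodes the spectral gap is then asymptotic to $2a\ln\ln N/\ln^2N$. If the smallest number of links per new node is $m\ge2$, the decay is exponential, and we determine $\ln P(2t)$ up to an error $O(t/\ln^3t)$. In both cases $d_S$ is infinite, and the constants obtained do not depend on the attachment rule.

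## 1 Introduction

Many real networks have vertex orders (degrees) $k$ with a distribution of the form

$$\mathrm{Prob}(k)\sim k^{-\gamma},$$

and growth by preferential attachment [1] is the standard explanation. Since $\gamma$ carries only local information, Bilke and Peterson [2] proposed to compare networks through diffusion. They fitted the return probability of a random walk to $t^{-d_S/2}$ in a sliding window. This gave $d_S\approx3$ for citation and metabolic networks and $d_S\approx7.5$ for the growing network model.

Part of the picture has since been made rigorous. With a fixed number $m\ge2$ of links per node and linear attachment, the model is an expander [3], which already excludes a finite $d_S$. Sly and Yang [4] recently proved a two-sided spectral gap and cutoff. The local limit and the limiting spectral measure exist [5, 6]. These works do not give the asymptotic form of $P(t)$. They also leave out networks in which the number of links varies from node to node [7] and can be one, as it can for citations.

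More is known for networks without growth. For uncorrelated networks, the analytic calculations of [8, 9] give a decay $\exp(-ct^{1/3})$ when the minimum degree is at most two, and $\exp(-c_1t-c_2t/\ln^2t)$ otherwise. The first form has been proved for Galton–Watson trees [10, 11], and the giant component of a sparse random graph mixes in a time of order $\ln^2N$ [12, 13]. The second form corresponds to the doubly exponential Lifshitz tail of a Bethe lattice with independent disorder [14, 15]. In that setting Bapst and Semerjian [14] conjectured the coefficient of $t/\ln^2t$ and proved the matching lower bound on the moments.

Here we determine the decay for growing networks with loops. There are two classes. If a fraction $0<p_1<1$ of the nodes bring one link, then

$$\ln P(2t)\sim-(9a\,t\ln t)^{1/3},\qquad a=\ln(\mu/p_1),\tag{1}$$

where $\mu$ is the mean number of links per new node. For this class we also treat finite networks at all large times, and find the relaxation time $\ln^2N/(2a\ln\ln N)$. Both laws differ from those of uncorrelated networks by an unbounded factor. If instead the smallest number of links per new node is $m\ge2$, then

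$$\ln P(2t)=2t\ln\frac{2\sqrt m}{m+1}-\frac{\pi^2(\ln m)^2\,t}{(\ln t-3\ln\ln t)^2}+O\!\left(\frac t{\ln^3t}\right).\tag{2}$$

This class contains the Barabási–Albert model with $m\ge2$.

Sect. 2 defines the model and the diffusion process. Sects. 3 and 4 treat the two classes, and Sect. 5 collects the results.

## 2 Spectral Dimension

**Growing Network Model.** Let $m_2,m_3,\dots$ be independent positive integers with $\mathbb P(m_n=l)=p_l$. This law has smallest value $m$, largest value $m_+<\infty$ and mean $\mu$. We assume $p_1<1$, which excludes only trees.

Node 2 sends $m_2$ links to node 1. Each node $n\ge3$ sends $m_n$ links to the network $G_{n-1}$ of earlier nodes. The targets are chosen independently, with probabilities

$$\Pi_i=\frac{f(k_i)}{Z_{n-1}},\qquad Z_{n-1}=\sum_{j<n}f(k_j),\qquad f(k)=(k+\delta)^\beta .$$

Here $0\le\beta\le1$ and $\delta>-m$. The rule in [2] has $\delta=0$. Repeated links are kept. We call $m_n$ the out-degree of $n$, although the walk ignores orientations.

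The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on the model. "With high probability" (w.h.p.) refers to $N\to\infty$. For a set $U$ of nodes, $\operatorname{vol}U$ is the sum of its degrees and $\partial U$ is the set of links with exactly one end in $U$. Since $f(m)\le f(k)\le Ck$, in $G_n$ we have

$$f(m)\,n\le Z_n\le Cn,\qquad c\,\frac{|A|}n\le\sum_{i\in A}\Pi_i\le C\,\frac{\operatorname{vol}A}n.\tag{3}$$

**Diffusion.** The transition matrix on $G_N$ is $W_{ij}=J_{ij}/k_i$, where $J_{ij}$ counts the links between $i$ and $j$. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ be the eigenvalues of $1-W$. The average return probabilities in discrete and continuous time, and the number of slow modes, are

$$P_N(t)=\frac1N\operatorname{tr}W^t,\qquad K_N(t)=\frac1N\sum_ie^{-t\lambda_i},\qquad\mathcal N_N(\lambda)=\#\{i\ge2:\lambda_i\le\lambda\}.$$

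Let $\nu$ be any weak limit point, as $N\to\infty$, of the mean eigenvalue distribution of $W$. Put $P(t)=\int x^t\,d\nu(x)$. Our estimates are uniform in the choice of $\nu$, so they hold for both the upper and the lower limit of $\mathbb EP_N(t)$. The spectral dimension is

$$d_S=-2\lim_{t\to\infty}\frac{\ln P(2t)}{\ln t}.$$

The matrix $W$ is self-adjoint for the norm $\|\phi\|^2=\sum_xk_x\phi_x^2$, and $\langle\phi,(1-W)\phi\rangle=\sum_{\text{links }xy}(\phi_x-\phi_y)^2$. We use two consequences of the min-max principle.

- Deleting the rows and columns of $b$ nodes lowers the number of eigenvalues above any level by at most $b$ (interlacing).
- If $b$ functions with disjoint, non-adjacent supports each have Rayleigh quotient at least $x$, then $W$ has at least $b$ eigenvalues in $[x,1]$.

**Lemma 1.** *For fixed $r$, the ball of radius $r$ around a uniformly chosen node is w.h.p. a tree that does not contain node 1.*

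*Proof.* Condition on the sequence $(m_n)$, whose averages tend to $\mu$ almost surely. Constants in this proof may depend on the sequence.

There are $D\ge0$ and $z>\mu$ such that $\Pi_i\le(k_i+D)/(zn)$ for large $n$. For $\beta=1$ this holds because $Z_n/n\to2\mu+\delta>\mu$. For $\beta<1$ it follows from (3) and $f(k)=o(k)$. With $X=k_i+D$, step $n$ therefore multiplies $\mathbb E[X(X+m_+)]$ by at most $1+2m_n/(zn)$. Hence $\mathbb Ek_i^2\le C(N/i)^{2\chi}$ for some $\chi<1$, and so $\sum_i\mathbb Ek_i^s\le CN$ for some $s>1$.

By Hölder's inequality, a random set of mean size $O(\varepsilon N)$ has mean volume $O(\varepsilon^{1-1/s}N)$. By iteration, its $r$-neighbourhood contains a mean fraction of the nodes that vanishes with $\varepsilon$.

Apply this to the nodes that have label at most $\varepsilon N$, or have degree above $1/\varepsilon$, or lie on a cycle of length at most $2r+1$. Double links count as cycles. The first two classes have size $O(\varepsilon N)$. A prescribed link that avoids them has conditional probability at most $C/(\varepsilon^2N)$. The mean number of short cycles that avoid them is thus bounded in $N$. Let $N\to\infty$ and then $\varepsilon\to0$. Dominated convergence removes the conditioning. ∎

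It follows that $P(t)=0$ for odd $t$, in agreement with the observation in [2]. Thus $\nu$ is symmetric.

## 3 Networks with Single-Link Nodes

In this section $m=1$. Put

$$q=\frac{p_1}\mu,\qquad a=\ln\frac1q,\qquad I(\lambda)=\sqrt{\frac{a\ln(1/\lambda)}\lambda}.$$

**Theorem 1.** *Let $0<p_1<1$, and put $\lambda_*=2a\ln\ln N/\ln^2N$ and $t_*=\ln N/(2\lambda_*)$.*

*(a) Fix $\eta>0$ and let $\lambda=\lambda(N)\to0$. Then w.h.p. $\mathcal N_N(\lambda)\le Ne^{-(1-\eta)I(\lambda)}$. If $I(\lambda)\le(1-\eta)\ln N$, then w.h.p. also $\mathcal N_N(\lambda)\ge Ne^{-(1+\eta)I(\lambda)}$.*

*(b) The spectral gap satisfies $\lambda_2/\lambda_*\to1$ in probability.*

*(c) For any $t=t(N)\to\infty$, with the ratio of the two sides tending to 1 in probability,*

$$-\ln\Big(K_N(t)-\frac1N\Big)\sim\begin{cases}\big(\tfrac92\,a\,t\ln t\big)^{1/3},&t\le t_*,\\[2pt]\ln N+\lambda_*t,&t>t_*.\end{cases}$$

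*(d) As $\lambda\to0$, $\ln\nu([1-\lambda,1])\sim-I(\lambda)$. As $t\to\infty$, Eq. (1) holds.*

The slow modes can be realized on "brooms", which are trees of $M$ nodes tied to the rest of the network by a path of $h$ nodes. A broom has relaxation time at least $2Mh$. Its tree costs a factor of about $q^M$ in probability. Its path must be grown in order of age and costs about $1/h!$, which is the source of the logarithm in (1). We first show that no other structure does better, and then count the brooms.

### 3.1 Upper bound

The first lemma is deterministic. The first half of its proof adapts the usual proof of Cheeger's inequality [16].

**Lemma 2.** *Let $0<\eta<1$. Let $D$ be a proper subset of the nodes such that $W$ restricted to $D$ has an eigenvalue at least $1-\lambda$. Then $D$ contains a connected set $U$ with*

$$|\partial U|\le\eta^{-2}\sqrt{2\lambda}\,\operatorname{vol}U,\qquad\max_{x\in U}\operatorname{dist}(x,U^c)\ge\frac{1-\eta}{\lambda\operatorname{vol}U}.$$

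*Proof.* Let $\phi\ge0$ be a top eigenvector of the restriction, extended by zero. Then

$$\sum_yJ_{xy}(\phi_x-\phi_y)\le\lambda k_x\phi_x\qquad(x\in D).\tag{4}$$

Call a component of $\{\phi>s\}$ *tall* if $\phi$ exceeds $s/\eta$ somewhere on it. Every node with $\phi_x>s/\eta$ lies in a tall component, so

$$\int_0^\infty2s\sum_{U\text{ tall}}\operatorname{vol}U\,ds\ge\eta^2\|\phi\|^2 .$$

On the other hand, by Cauchy–Schwarz,

$$\int_0^\infty2s\sum_{U\text{ tall}}|\partial U|\,ds\le\sum_{\text{links}}|\phi_x^2-\phi_y^2|\le\sqrt{2\lambda}\,\|\phi\|^2 .$$

Some tall $U$ therefore satisfies the first claim. Let $\phi^*$ be the maximum of $\phi$ on this $U$.

For $x\in U$, sum (4) over the component of $x$ in $\{\phi\ge\phi_x\}$, which lies in $U$. Internal links cancel, and $\phi$ decreases along every link that leaves the component. Hence $\phi$ drops by at most $\lambda\phi^*\operatorname{vol}U$ along any link at $x$. A path from the maximum to its first node outside $U$ must drop by at least $(1-\eta)\phi^*$. This gives the second claim. ∎

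The next lemma is a large-set expansion estimate in the spirit of [3].

**Lemma 3.** *For each $\zeta>0$ there is $c_\zeta>0$ such that the following holds for large $n$ with probability at least $1-e^{-c_\zeta n}$. Every partition of $G_n$ into two parts with at least $\zeta n$ nodes each is crossed by more than $c_\zeta n$ links.*

*Proof.* A partition is determined by the set $S$ of nodes whose first link crosses it. Fix $S$. The side of each node is then known when that node has arrived.

Let $s=\lfloor\zeta n/2\rfloor$ and wait until both sides have at least $s$ nodes. If both end with at least $\zeta n$ nodes, then at least $s$ more nodes arrive. By (3) and $p_1<1$, each of them links to both sides with conditional probability at least some $c'=c'(\zeta)>0$. By the Chernoff bound, the probability that $S$ yields such a partition with at most $c's/2$ crossing links is at most $e^{-c's/8}$.

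There are at most $(e/c_\zeta)^{c_\zeta n}$ sets with $|S|\le c_\zeta n$. A union bound with $c_\zeta$ small completes the proof. ∎

**Proposition 1.** *For each $\eta>0$ and all sufficiently small $\lambda$,*

$$\mathbb E[\mathcal N_N(\lambda);\Omega]\le Ne^{-(1-\eta)I(\lambda)},$$

*where the event $\Omega=\Omega(N,\lambda)$ has probability tending to 1 as $N\to\infty$, uniformly in $\lambda$.*

*Proof.* It suffices to prove this for small $\eta$, with $C\eta$ in place of $\eta$. Put

$$\ell=\ln(1/\lambda),\qquad\varepsilon=\lambda^{1/3},\qquad N_0=Ne^{-1/\lambda}.$$

Let $U$ be a connected set with $M$ nodes and $E$ internal links. Call it a *trap* if its labels exceed $N_0$, it has at most half of the total volume, $|\partial U|\le\varepsilon M$, and some node of $U$ is at distance at least

$$r=\Big\lceil\frac{1-2\eta}{2\lambda E}\Big\rceil$$

from $U^c$. Since $G_N$ is connected, a trap has $M\ge1/\varepsilon$. It also has $M-1\le E\le m_+M$ and $\operatorname{vol}U=2E+|\partial U|\le3m_+M$.

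**Step 1: slow modes need traps.** Let $B$ be the union of all traps and of the nodes with label at most $N_0$. We claim that $\mathcal N_N(\lambda)\le|B|$.

Otherwise, by interlacing, the restriction of $W$ to $B^c$ has two orthogonal eigenvectors with eigenvalues at least $1-\lambda$. If one of them changes sign, take its positive and negative supports. If neither does, take their two supports. In both cases we obtain two disjoint sets to which Lemma 2 applies, and one of them has at most half of the volume. Since $\operatorname{vol}U=2E+|\partial U|\le2m_+M+|\partial U|$, the set $U$ given by the lemma is a trap when $\lambda$ is small. It lies in $B^c$, a contradiction.

**Step 2: traps are formed late.** Let $\Lambda=\Lambda(\eta)\ge2$ be an integer, to be fixed in Step 3. Call a trap *late* if fewer than $\eta M$ of its labels are at most $\Lambda M$.

Suppose that $U$ is not late, and let $n=\min(\Lambda M,N)$. The volume condition gives $N-1\le\operatorname{vol}U^c\le2m_+|U^c|+\varepsilon N$, so $|U^c|\ge N/(3m_+)$. Thus $U$ splits $G_n$ into two parts with at least $\zeta n$ nodes each, where $\zeta=\min(\eta/\Lambda,1/(3m_+))$. At most $\varepsilon n$ links cross.

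Moreover $n\ge\max(1/\varepsilon,N_0)\ge(\frac12\ln N)^{1/3}$ for large $N$. Summing the failure probability in Lemma 3 over such $n$ shows that w.h.p. all traps are late, as soon as $\varepsilon<c_\zeta$.

**Step 3: the probability of a late trap.** Fix $M$ and $E$. For a late trap $U$ put $A_n=U\cap[1,n]$. We use the following terms.

- A *hit* is a node $n$ that sends a link into $A_{n-1}$. It is *regular* if it belongs to $U$ and sends all its links there. Every irregular hit sends a link of $\partial U$. So there are at most $\varepsilon M$ irregular hits, and at most $2M$ hits in all.
- A *seed* is a node of $U$ that is not a hit. Every seed other than node 1 sends a link of $\partial U$. So the seeds $v_1<\dots<v_j$ satisfy $j-1\le\varepsilon M$.
- A hit in $U$ that joins $1+g$ components of $A_{n-1}$ performs $g$ *mergers*. Since $U$ is connected, there are $j-1$ mergers in all. The $i$th one occurs after time $v_{i+1}$.

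Suppose $1\notin U$. Start at a node at distance at least $r$ from $U^c$ and follow first links. This gives a directed path $x_r\to\dots\to x_1$ inside $U$. Let $i_l$ be the rank of $x_l$ in $U$ by order of arrival. Let $d_l$ be the degree of $x_l$ just before $x_{l+1}$ arrives.

The *code* of $U$ consists of:

- the labels of the seeds and the number of hits;
- the ranks, among hits, of the irregular hits, and which of these belong to $U$;
- the ranks, among hits, at which mergers occur, with multiplicity;
- the numbers $i_1,\dots,i_r$ and $d_1,\dots,d_{r-1}$.

Given a code, we rebuild $A_n$ as the network grows, by adding the seeds and those hits that the code accepts. We abort if the network contradicts the code or if $\operatorname{vol}A_n>3m_+M$. A code yields at most one trap, and the role of the next hit is always determined by the past.

Let $\Pi=\sum_{i\in A_{n-1}}\Pi_i$. By (3), $\Pi\le CM/n$. Given the past, node $n$ is a hit with probability at least $\max\{\Pi,\mu\Pi(1-C\Pi)\}$. Conditionally on the past and on $n$ being a hit, we therefore have three bounds.

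(i) The probability of $g\ge1$ mergers is at most $C\Pi^g$. The $i$th merger thus costs a factor $CM/v_{i+1}$.

(ii) If $n$ is to be $x_{l+1}$, it links to $x_l$ with probability at most $Cd_l/|A_{n-1}|\le Cd_l/i_{l+1}$. If it is also to perform mergers, bounds (i) and (ii) multiply, because $g$ further links must enter $A_{n-1}$.

(iii) If $n>\Lambda M$, then $\Pi\le C/\Lambda$. The conditional mean of $e^{(a-\eta)m_n}\mathbf 1\{\text{all links of }n\text{ enter }A_{n-1}\}$ is at most

$$\frac{p_1\Pi e^{a-\eta}+C\Pi^2}{\mu\Pi(1-C\Pi)}\le1 ,$$

provided $\Lambda$ is large enough. This fixes $\Lambda$.

Now form a product over the hits. A hit with role (i) or (ii) contributes the indicator of its requirement divided by the stated bound. Any other hit after time $\Lambda M$ that the code declares regular contributes the variable in (iii). The remaining hits contribute 1. This product is a nonnegative supermartingale that starts at 1.

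In a late trap, the hits that contribute the variable in (iii) send at least $E-m_+(\eta M+2\varepsilon M+r)$ links. By Markov's inequality, a given code yields a late trap with parameters $(M,E)$ with probability at most

$$e^{-aE+C\eta M+Cr}\;\prod_{i=2}^j\frac{CM}{v_i}\;\prod_{l=1}^{r-1}\frac{Cd_l}{i_{l+1}}.\tag{5}$$

We may also leave the path out of the code. Then (5) holds without $e^{Cr}$ and without the last product, whether or not $1\in U$.

**Step 4: summation.** There are at most $N$ choices of $v_1$. Since $\sum_{N_0<v\le N}1/v\le2/\lambda$, summing over the other seeds gives at most

$$\sum_{i\le\varepsilon M}\frac{(CM/\lambda)^i}{i!}\le\Big(\frac C{\varepsilon\lambda}\Big)^{\varepsilon M}.$$

The data on hits can be chosen in at most $2M(C/\varepsilon)^{C\varepsilon M}$ ways. For small $\lambda$ both quantities are at most $e^{\eta M}$. So is any fixed power of $M$, because $M\ge1/\varepsilon$.

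For the path, the sum of $\prod_l1/i_{l+1}$ over increasing ranks is at most $M(1+\ln M)^{r-1}/(r-1)!$. We have $\sum_ld_l\le3m_+M$, and $\sum_{d\ge1}de^{-sd}\le s^{-2}$ for $s>0$. Taking $s=r/M\le1$ shows that the sum of $\prod_ld_l$ is at most $C^r(M/r)^{2r}$.

The mean number of late traps with parameters $(M,E)$ that avoid node 1 is therefore at most

$$Ne^{-(a-C\eta)E}\min\Big\{1,\Big(\frac{CM^2\ln M}{r^3}\Big)^r\Big\}.\tag{6}$$

For traps that contain node 1 we have $v_1=1$, and the bound is $e^{-(a-C\eta)E}$. Such traps require $N_0<1$, which forces $M\ge(\ln N)^{1/3}$. So w.h.p. there are none. Let $\Omega$ be the event that all traps are late and avoid node 1.

To bound $\mathbb E[|B|;\Omega]$, multiply (6) by $M$, sum over $M$ and $E$, and add $N_0$. Both $N_0$ and the sum over $E\ge\lambda^{-1/2}\ell$ are $o(Ne^{-I(\lambda)})$. In the remaining terms $r\ge c\lambda^{-1/2}/\ell$, so

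$$\frac{CM^2\ln M}{r^3}\le C\lambda^{1/2}\ell^6\le e^{-(1-\eta)\ell/2}.$$

Each of these terms is thus at most $N\exp[-(1-C\eta)(aE+r\ell/2)]$, and

$$aE+\frac{r\ell}2\ge aE+\frac{(1-2\eta)\ell}{4\lambda E}\ge\sqrt{1-2\eta}\;I(\lambda).$$

The number of these terms is polynomial in $1/\lambda$. With Step 1 this proves the proposition. ∎

### 3.2 Lower bound

**Proposition 2.** *Fix $\eta>0$ and let $\lambda$ be small enough. If $N$ is large and $I(\lambda)\le\ln N$, then with probability at least $1-1/N$,*

$$\mathcal N_N(\lambda)\ge Ne^{-(1+\eta)I(\lambda)}-C\ln^5N .$$

*Proof.* **Step 1: brooms.** A *hanging tree* consists of a node $x\ne1$ and all nodes with a directed path to $x$, provided that all these nodes, including $x$, have out-degree one. Its *history* $s$ is this tree with its nodes numbered by arrival. Its weight $w(s)=\sum_{y\in s}f(k_y)$ lies between $c|s|$ and $C|s|$. With $\ell=\ln(1/\lambda)$, put

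$$M=\Big\lceil\sqrt{\ell/(4a\lambda)}\Big\rceil,\qquad h=\Big\lceil\sqrt{a/(\lambda\ell)}\Big\rceil,\qquad S=M+h .$$

A *broom* is a hanging tree with $S$ nodes in which node $i+1$ is attached to node $i$ for each $i<h$, and no later node is attached to any of the first $h-1$.

On a broom, let $\phi=i/h$ at the $i$th node for $i\le h$, and $\phi=1$ at the later nodes. Set $\phi=0$ elsewhere. Then $\langle\phi,(1-W)\phi\rangle=1/h$ and $\|\phi\|^2\ge2M$, while $2Mh\ge1/\lambda$. Two hanging trees that meet or are adjacent are nested, so distinct brooms are disjoint and non-adjacent. Hence $\mathcal N_N(\lambda)+1$ is at least the number of brooms.

**Step 2: an auxiliary chain.** Let $\kappa=C_0S$, with $C_0\ge m_+$ so large that $w(s)\le\kappa$ whenever $|s|\le S$. Define a Markov chain on histories as follows. From $s$, a new node is attached to $y\in s$ with probability $qf(k_y)/\kappa$. The chain stays at $s$ with probability $1-w(s)/\kappa$, and otherwise it dies. It also dies on exceeding $S$ nodes. Let $g_l(s)$ be the probability of being at a broom after exactly $l$ steps. Write $\bullet$ for the history with one node.

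When the chain leaves $s$, it attaches a node to $y$ with probability $qf(k_y)/w(s)$. So the probability $\psi$ of ever reaching a broom from $\bullet$ satisfies

$$\psi\ge q^S\,\frac{c^h}{h!}\prod_{i=1}^M\frac i{i+Ch}\ge\exp\big[-aM-h\ln h-O(h\ln\ell)\big]=e^{-(1+o(1))I(\lambda)}.$$

Here we used $M/h=O(\ell)$ and $aM\sim h\ln h\sim I(\lambda)/2$.

Given the histories visited on the way to a broom, the mean number of steps is at most $\sum_{i\le S}\kappa/(ci)$. By Markov's inequality there is an $L$ with

$$L\le C\kappa\ln S,\qquad g_L(\bullet)\ge\frac\psi{C\kappa\ln S}.\tag{7}$$

**Step 3: comparison with the network.** Let $X_s(n)$ count the hanging trees with history $s$ in $G_n$. Put $Y_l(n)=\sum_{|s|\le S}g_l(s)X_s(n)$, so that $Y_0$ counts the brooms.

The increment of $Y_l$ caused by node $n+1$ is at least $R^+-R^-$, where:

- $R^-$ is the sum of $g_l(s)$ over all links of the new node and all hanging trees that contain the target of the link;
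- $R^+$ is the sum of $g_l$ over the enlarged hanging trees if $m_{n+1}=1$, and is zero otherwise.

A node lies in at most $S$ hanging trees of size at most $S$, so $0\le R^\pm\le\kappa$. By the definition of the chain, the means given $G_n$ satisfy

$$\mathbb E(R^+-R^-)=\frac{\mu\kappa}{Z_n}(Y_{l+1}-Y_l),\qquad\mathbb ER^+\le\frac{\mu\kappa}{Z_n}Y_{l+1},\qquad\mathbb ER^-\le\frac{\mu\kappa}{Z_n}Y_l .$$

Put $u=\kappa^{-2}$. The inequality $e^{-x}\le1-x+x^2$ for $|x|\le1$ gives

$$\mathbb E\big[e^{-u(Y_l(n+1)-Y_l(n))}\,\big|\,G_n\big]\le1-\frac{u\mu}{Z_n}\big[(\kappa-1)Y_{l+1}(n)-(\kappa+1)Y_l(n)\big].\tag{8}$$

Let $b_*=4\kappa^2\ln N$. We claim that there is a constant $C_1$ with the following property. For any given $0<y\le1$ and $b\ge0$, outside an event of probability at most $N^{-2}$,

$$Y_{l+1}(n)\ge\Big(1+\frac{C_1}\kappa\Big)yn-b\ \text{ for all }n\le N\quad\Longrightarrow\quad Y_l(n)\ge yn-b-b_*\ \text{ for all }n\le N.\tag{9}$$

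To see this, put $D_n=yn-b-Y_l(n)$. Suppose that $D_n>0$ and that the bound on $Y_{l+1}(n)$ holds. The bracket in (8) is then at least $yn(C_1/2-2)$. By (3) this is at least $yZ_n/\mu$ if $C_1$ is large. So $e^{uD_n}$ is a supermartingale as long as both conditions hold.

Each stretch of time with $D_n>0$ starts at a value of at most $2\kappa$. The maximal inequality and a union bound over starting times bound the failure probability by $Ne^{-u(b_*-2\kappa)}\le N^{-2}$. This proves (9).

The same argument applies to $X_\bullet$. Its mean gain is $p_1$ and its mean loss is at most $\mu X_\bullet/n$. We obtain $X_\bullet(n)\ge qn/6-b_*$ for all $n\le N$, outside an event of probability at most $N^{-2}$.

Start from $Y_L\ge g_L(\bullet)X_\bullet$ and apply (9) $L$ times. By (7), with probability at least $1-(L+1)N^{-2}$,

$$Y_0(N)\ge\Big(1+\frac{C_1}\kappa\Big)^{-L}\frac q6\,g_L(\bullet)N-(L+1)b_*\ge\psi S^{-C}N-CS^4\ln N.$$

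Since $S\le CI(\lambda)\le C\ln N$, the proposition follows. ∎

### 3.3 Proof of Theorem 1

Part (a) follows from Propositions 1 and 2, used with a smaller $\eta$, and Markov's inequality. For fixed $x>0$ we have $I(x\lambda_*)\sim x^{-1/2}\ln N$. So w.h.p. $\mathcal N_N(x\lambda_*)$ is zero if $x<1$ and positive if $x>1$. This is (b).

For (c), put $\bar\lambda=(a\ln t/(6t^2))^{1/3}$ if $t\le t_*$, and $\bar\lambda=\lambda_*$ otherwise. In the first case $I(\bar\lambda)\sim2t\bar\lambda\le(1+o(1))\ln N$. In the second case $I(\bar\lambda)\sim\ln N\le2t\bar\lambda$. In both cases the right-hand side of (c) is asymptotic to

$$F=t\bar\lambda+I(\bar\lambda)\le(3+o(1))\,t\bar\lambda.$$

By (a), the nonzero eigenvalues up to $(1+\eta)\bar\lambda$ contribute at least $e^{-(1+C\eta)F}$ to $K_N(t)$, w.h.p.

For the upper bound, the eigenvalues above $4\bar\lambda$ contribute at most $e^{-4t\bar\lambda}$. Divide $(0,4\bar\lambda]$ into finitely many intervals of length at most $\eta\bar\lambda$. By (a), the interval that ends at $x\bar\lambda$ contributes at most

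$$\exp\big[-xt\bar\lambda-x^{-1/2}I(\bar\lambda)+C\eta F\big].$$

In the first case, $xt\bar\lambda+x^{-1/2}I(\bar\lambda)$ is asymptotically smallest at $x=1$. In the second case, (b) leaves only the intervals with $x\ge1$, and the same is true on that range. Letting $\eta\to0$ gives (c).

For (d), let $N\to\infty$ at fixed $\lambda$ in the two propositions. This gives the tail of $\nu$. By symmetry $P(2t)=2\int_{(0,1]}x^{2t}\,d\nu$. Since $\ln(1-\lambda)\sim-\lambda$, the calculation of the first case, with $2t$ in place of $t$, gives (1). ∎

## 4 Networks without Single-Link Nodes

**Theorem 2.** *Let $m\ge2$ and $\rho=2\sqrt m/(m+1)$. For all small $\vartheta>0$,*

$$\exp\big(-Cm^{\pi/\vartheta}\big)\le\nu([\rho\cos\vartheta,1])\le\exp\big(-cm^{\pi/\vartheta}\big).\tag{10}$$

*Moreover, Eq. (2) holds.*

Call a node *thin* if it has out-degree $m$ and receives exactly one link in $G_N$. For thin $v$, let $s(v)$ count the nodes that can be reached from $v$ by directed paths of thin nodes, including $v$ itself. These nodes form a tree. Put $s(v)=0$ for all other nodes, and $z(v)=1+(m-1)s(v)$. Then

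$$z(v)=\sum_{\text{links }v\to v'}z(v')\qquad\text{for thin }v.\tag{11}$$

We show that large thin trees are rare, and that they account for the tail of $\nu$.

**Lemma 4.** *For large $N$, and all $v$ and $s$, $\;\mathbb P(s(v)\ge s)\le Ce^{-cs}$.*

*Proof.* List the nodes counted by $s(v)$ as $v=v_0>v_1>\cdots$. Fix $v_1,\dots,v_k$. Each receives its link from a node earlier in the list, so these links can be specified in at most $m^kk!$ ways.

The node $v_i$ has degree $m$ when its link arrives. By (3), that link has conditional probability at most $1/v_i$. The first link of each node $n\notin\{v_0,\dots,v_k\}$ must avoid $v_1,\dots,v_k$. This has conditional probability at most $\exp(-c_0\,\#\{i\ge1:v_i<n\}/n)$, for a constant $0<c_0<1$. The same expression is at least $e^{-1}$ at each of the $k+1$ omitted times. A specified configuration therefore has probability at most

$$C^k\prod_{i=1}^k\omega(v_i),\qquad\omega(n)=\frac1n\Big(\frac nN\Big)^{c_0}.$$

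The weights $\omega$ have total mass at most $1/c_0$, and each is at most $N^{-c_0}$. For fixed $H$ and large $N$, we can thus split $[1,N]$ into at most $H$ intervals of mass at most $2/(c_0H)$.

Suppose that $s(v)\ge s$, where we may assume $k_0=\lfloor(s-1)/2^H\rfloor\ge1$. Among the $H+1$ nodes $v_{2^ik_0}$, $0\le i\le H$, two consecutive ones lie in the same interval. So for some $k=2^ik_0$ with $i<H$, all of $v_{k+1},\dots,v_{2k}$ lie in one interval. For given $k$, this has probability at most

$$H\,(Cm)^{2k}(2k)!\;\frac{c_0^{-k}}{k!}\;\frac{(2/(c_0H))^k}{k!}\le H\Big(\frac{C'}H\Big)^k,$$

where $C'$ does not depend on $H$. Choose $H\ge2C'$. The total probability is at most $H^22^{-k_0}$. ∎

**Lemma 5.** *There is a constant $A$ with the following property. Let $L\ge1$, $\vartheta=\pi/(L+2A+1)$ and $B_L=\{v:z(v)>m^L\}$. Suppose that the ball of radius $t+1$ around a node $o$ is a tree without node 1. Then the walk from $o$ is at $o$ at time $2t$, without having visited $B_L$, with probability at most $(\rho\cos\vartheta)^{2t}$.*

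*Proof.* For $0\le x\le L$ define

$$g(x)=\frac{\sin(\vartheta(x+A))}{\sin(\vartheta(x+A+1))}=\cos\vartheta-\sin\vartheta\,\cot(\vartheta(x+A+1)).$$

The cotangent is at most $1/(A\vartheta)$ in absolute value. For $A\ge3$ this gives

$$|g-1|\le\frac2A,\qquad g'>0,\qquad\frac{g''}{g'}=-2\vartheta\cot(\vartheta(x+A+1))\le\frac2A\le\ln m .$$

Hence $z\mapsto g(\log_mz)$ is concave on $[1,m^L]$. The addition formula for the sine gives

$$\frac1{g(x)}+g(x-1)=2\cos\vartheta\qquad(1\le x\le L).\tag{12}$$

Since $(m+1)^2<2(m^2+1)$, we can fix $b$ with

$$\frac{(m+1)\sqrt m}{m^2+1}<b<\rho .\tag{13}$$

Root the ball at $o$. For $v\ne o$, put $\tau_v=b$ if the link between $v$ and its parent was sent by $v$. If it was sent by the parent, put

$$\tau_v=m^{-1/2}\,g\big(\min\{\log_mz(v),L\}\big).$$

Let $\Phi(v)$ be the product of the $\tau$'s along the path from $o$ to $v$, with $\Phi(o)=1$. Then

$$k_v\,\frac{(W\Phi)(v)}{\Phi(v)}=\frac1{\tau_v}+\sum_{v'\text{ child of }v}\tau_{v'},\tag{14}$$

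where the first term is absent at $o$. We claim that (14) is at most $k_v\,\rho\cos\vartheta$ at every $v\notin B_L$ within distance $t$ of $o$.

First replace $g$ by 1. Let $v$ have out-degree $m+i$ and receive $j$ links from its children. There are three cases.

| Position of $v$ | Value of (14) | $k_v$ |
|---|---|---|
| root | $(m+i)/\sqrt m+jb$ | $m+i+j$ |
| link to parent sent by $v$ | $1/b+(m-1+i)/\sqrt m+jb$ | $m+i+j$ |
| link sent by parent | $2\sqrt m+i/\sqrt m+jb$ | $m+1+i+j$ |

We have $1/\sqrt m<\rho$ and $2\sqrt m=\rho(m+1)$. By (13), $b<\rho$ and $1/b+(m-1)/\sqrt m<\rho m$. So the ratio of the last two columns is at most a constant $\rho'<\rho$, except in the third row with $i=j=0$. Restoring $g$ increases (14) by a factor of at most $(1-2/A)^{-1}$. Since $\vartheta\le\pi/(2A)$, the claim holds in all non-exceptional cases once $A$ is large.

In the exceptional case $v$ is thin and its children are its $m$ targets. As $v\notin B_L$, the number $x=\log_mz(v)$ lies in $[1,L]$. By (11), the mean of $z$ over the children is $m^{x-1}$. Concavity and (12) now bound (14) by

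$$\sqrt m\Big(\frac1{g(x)}+g(x-1)\Big)=2\sqrt m\cos\vartheta=k_v\,\rho\cos\vartheta .$$

This proves the claim. A walk that returns at time $2t$ stays within distance $t$ of $o$. Iterating $W\Phi\le\rho\cos\vartheta\;\Phi$ proves the lemma. ∎

**Upper bound in (10).** Let $W'$ be $W$ with the rows and columns of $B_L$ deleted. By Lemmas 1 and 5,

$$\limsup_{N\to\infty}\frac1N\,\mathbb E\operatorname{tr}W'^{\,2t}\le(\rho\cos\vartheta)^{2t}\qquad\text{for every }t.$$

So for any $x>\rho\cos\vartheta$, the mean number of eigenvalues of $W'$ above $x$ is $o(N)$. Interlacing and Lemma 4 give

$$\nu((\rho\cos\vartheta,1])\le\limsup_{N\to\infty}\frac{\mathbb E|B_L|}N\le Ce^{-cm^L}.$$

Since $L=\pi/\vartheta-2A-1$ can be any large real number, the upper bound follows.

**Lower bound in (10).** Let $L$ be an integer. Take the complete $m$-ary tree with $L$ levels and $M=(m^L-1)/(m-1)$ nodes, with its links ordered and directed from the top towards the leaves. We count the copies of it in $G_N$ whose nodes all have out-degree $m$ and receive no links from outside the copy.

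A copy is determined by its top node. That node is found from any node of the copy by following incoming links backwards. So distinct copies are disjoint. They are also non-adjacent, since no copy receives a link from outside.

Give the nodes at height $j\ge0$ above the leaves labels in the interval $(N-2^{-j-1}N,\;N-2^{-j-2}N]$. There are $m^{L-1-j}$ such nodes, so for large $N$ the number of labellings is

$$(1+o(1))\,N^M\prod_{j<L}2^{-(j+2)m^{L-1-j}}\ge(cN)^M.$$

By (3), each labelling gives a copy with probability at least

$$p_m^M\,(c/N)^{M-1}(1-CM/N)^{m_+N}.$$

The three factors account for the out-degrees, for the prescribed links, and for all other links avoiding the copy. The mean number of copies is thus at least $Ne^{-CM}$.

The adjacency matrix of the tree has top eigenvalue $2\sqrt m\cos(\pi/(L+1))$, and all degrees in a copy are at most $m+1$. Each copy therefore supports a function with Rayleigh quotient at least $\rho\cos(\pi/(L+1))$. Taking $L=\lceil\pi/\vartheta\rceil$ proves the lower bound.

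**Return probability.** By (10) and symmetry, $P(2t)=2\int_{(0,\rho)}x^{2t}\,d\nu$. Write $x=\rho\cos(\pi/y)$, and put

$$\sigma=\frac t{\ln^3t},\qquad y_t=\log_m\sigma=\frac{\ln t-3\ln\ln t}{\ln m}.$$

By (10), the range $y\ge y_t$ contributes at least

$$e^{-C\sigma}\cos^{2t}(\pi/y_t)=\exp\big[-\pi^2t/y_t^2-O(\sigma)\big]$$

to $\rho^{-2t}P(2t)$.

For the upper bound use $\cos\theta\le e^{-\theta^2/2}$ on $[0,\pi/2]$. The range $y\le y_t$ contributes at most $\exp(-\pi^2t/y_t^2)$. For each integer $i\ge0$, the range $y_t+i<y\le y_t+i+1$ contributes at most

$$2\exp\big[-\pi^2t/y_t^2+C(i+1)\sigma-cm^i\sigma\big].$$

The sum over $i$ is at most $\exp[-\pi^2t/y_t^2+O(\sigma)]$. This proves (2) and completes the proof of Theorem 2. ∎

## 5 Summary and Outlook

Table 1 compares the growing networks with uncorrelated ones.

| Network | $-\ln P(2t)$ for large $t$ | Source |
|---|---|---|
| Growing, fit to simulations | $\frac12d_S\ln t$, with $d_S\approx7.5$ | [2] |
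| Uncorrelated, minimum degree $\le2$ | of order $t^{1/3}$ | [8–11] |
| Uncorrelated, minimum degree $\ge3$ | $c_1t+c_2t/\ln^2t$ | [9] |
| Growing, $0<p_1<1$ | $(1+o(1))\,[\,9\ln(\mu/p_1)\,t\ln t\,]^{1/3}$ | Theorem 1 |
| Growing, $m\ge2$ | $2t\ln\frac{m+1}{2\sqrt m}+\frac{\pi^2(\ln m)^2t}{(\ln t-3\ln\ln t)^2}+O\big(\frac t{\ln^3t}\big)$ | Theorem 2 |

*Table 1: Decay of the return probability. Refs. [8, 9] use a walk in continuous time.*

The main conclusions are these:

- Every growing network considered here has $d_S=\infty$, however small the fraction $1-p_1$ of nodes that close loops. A finite fitted value reflects the time window and the system size.
- The laws (1) and (2) do not involve $\beta$ or $\delta$. To the stated accuracy, long-time diffusion is determined by the distribution of the number of links that new nodes bring, whatever the value of $\gamma$.
- With single-link nodes present, the relaxation time is asymptotic to $\ln^2N/(2a\ln\ln N)$. The stretched exponential decay turns into a pure exponential at $t_*=\ln^3N/(4a\ln\ln N)$.
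- Growth can be distinguished from uncorrelated wiring by diffusion. At minimum degree one it adds a factor $(\ln t)^{1/3}$ to the exponent. At minimum degree two it changes a stretched exponential into an exponential.

The results are asymptotic, and we make no claim about their numerical accuracy at the sizes simulated in [2]. We have not treated pure trees, for which simulations indicate a power-law decay [17], nor superlinear attachment or unbounded out-degrees.
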